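\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\dic}{\vec{\chi}}
\newcommand{\mader}{\operatorname{mader}_{\vec{\chi}}}

\title{Forcing subdivisions by rotating colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Steiner and Szab\'o proved that a digraph of dichromatic number at least $n$ contains a subdivision of every $n$-vertex \emph{octus}. Octi include all oriented cycles, oriented cacti and bioriented forests. We give a short proof of this theorem. It starts from an arbitrary coloring and rotates the colors once, on the set of vertices that cannot be reached from a root.

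We also give a short proof of their second main result, that dichromatic number $4$ forces a subdivision of each tournament of order $4$. Earlier proofs rely on a theorem of Mader for the transitive tournament, while ours needs only Menger's theorem.
\end{abstract}

\section{Introduction}

A recurring question in graph coloring is which substructures a graph must contain if it needs many colors. For subdivisions, the model result is Dirac's theorem~\cite{dirac} that $\chi(G)\ge 4$ forces a subdivision of $K_4$ in $G$.

The question has a natural directed form. An \emph{acyclic $k$-coloring} of a digraph $D$ is a map $V(D)\to\{1,\dots,k\}$ under which no directed cycle is monochromatic. The least $k$ for which there is such a map is the \emph{dichromatic number} $\dic(D)$ of Neumann-Lara~\cite{neulara}. To \emph{subdivide} a digraph, one replaces its arcs by internally disjoint directed paths with the same ends and directions. Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{aboulker} showed that for each digraph $F$ there is a least positive integer $\mader(F)$ such that $\dic(D)\ge\mader(F)$ forces a subdivision of $F$ in $D$. This number is never less than the order $v(F)$, and they predicted equality for oriented cycles.

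\begin{conjecture}[\cite{aboulker}]\label{conj:cycles}
Every oriented cycle $C$ satisfies $\mader(C)=v(C)$.
\end{conjecture}

Gishboliner, Steiner and Szab\'o~\cite{GSS} confirmed the conjecture as part of a more general theorem. They also extended Dirac's theorem to digraphs.

\subsection{Our results.}

We give simpler proofs of both main theorems of~\cite{GSS}. The first concerns the following class.

\begin{definition}[\cite{GSS}]\label{def:octi}
For $k\ge1$, a \emph{$k$-ear} consists of an oriented path $P=v_1,\dots,v_k$, a further vertex $v_0$ called the \emph{root}, the arcs $(v_0,v_1)$ and $(v_1,v_0)$, and, if $k\ge2$, one \emph{closing arc}, which is $(v_0,v_k)$ or $(v_k,v_0)$. To \emph{add an ear} to a digraph $F$ is to form the union of $F$ with an ear that meets $F$ exactly in its root. The \emph{octi} form the smallest class of digraphs that contains $K_1$ and is closed under adding ears and taking subdigraphs.
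\end{definition}

\begin{theorem}[\cite{GSS}]\label{thm:main}
If $F$ is an octus, then $\mader(F)=v(F)$.
\end{theorem}

Oriented cacti and bioriented forests are octi, so Theorem~\ref{thm:main} contains Conjecture~\ref{conj:cycles}.

The difficulty is to find one ear at a given root. In~\cite{GSS} this is done by choosing a coloring that is lexicographically extremal on the out-neighborhood of the root. Kempe switches on strong components then show that consecutive colors are joined by two-colored paths, and these overlapping paths are trimmed until they fit together. Lei, Li, Lian and Wang~\cite{LLLW} build on the same argument to treat a larger class, and we know of no other proof.

Our argument takes \emph{any} coloring and defines two disjoint vertex sets $S$ and $T$ by reachability. Either an arc from $T$ to $S$ completes the ear, or a single rotation of the colors outside $T$ gives a contradiction. There is no extremal coloring, no switching lemma and no trimming of paths. We also replace the two structural lemmas on octi and the subadditivity statement of~\cite{GSS} by one short induction.

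From~\cite{GSS} we keep the outer step of setting aside a maximal $k$-colorable part, and the use of a monochromatic cycle for the two opposite arcs at the root. Shifting colors cyclically on a reachable set is an old device for undirected graphs, known as a generalized Kempe chain; see Moore and West~\cite{MW} for its history. Recolorings defined by reachability also occur in~\cite[Section~4]{LLLW}, for two particular digraphs of order $4$.

The second theorem is the directed version of Dirac's.

\begin{theorem}[\cite{GSS}]\label{thm:tourn}
If $K$ is a tournament of order $4$, then $\mader(K)=4$.
\end{theorem}

The original proof combines a long analysis of minimal counterexamples with two theorems of Mader. Liu and Yoo~\cite{LY} shortened it by deriving the three non-transitive cases from a result on directed wheels. For the transitive tournament, both papers quote Mader's theorem~\cite{mader} that minimum out-degree $3$ suffices. We prove all four cases directly.

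Section~\ref{sec:prelim} collects three standard facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:octi} and Theorem~\ref{thm:tourn} in Section~\ref{sec:tourn}; these two sections are independent. Section~\ref{sec:final} contains some remarks and a problem.

\paragraph*{Notation.}
Digraphs are finite and have no loops or parallel arcs, but two opposite arcs (a \emph{digon}) are allowed. We write $V(D)$ and $A(D)$ for the sets of vertices and arcs, and $\delta^+(D)$ and $\delta^-(D)$ for the minimum out- and in-degree. \emph{Dipath}, \emph{dicycle} and \emph{strong} mean directed path, directed cycle and strongly connected. A vertex is \emph{reachable} from $u$ if it ends a dipath, possibly of length zero, that starts at $u$. For $X\subseteq V(D)$, the set $N^+(X)$ consists of the vertices outside $X$ that have an in-neighbor in $X$, and $N^-(X)$ is defined symmetrically. To \emph{reverse} a digraph is to reverse all its arcs.

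\section{Preliminaries}\label{sec:prelim}

The complete digraph on $v(F)-1$ vertices needs $v(F)-1$ colors and is too small to contain a subdivision of $F$. Hence only upper bounds will concern us.

\begin{observation}\label{obs:lower}
$\mader(F)\ge v(F)$ for every digraph $F$.
\end{observation}

The other two facts are needed only for tournaments.

\begin{lemma}\label{lem:critical}
If $\dic(D)\ge4$ and $\dic(D-v)\le3$ for all $v\in V(D)$, then $D$ is strong and $\delta^+(D),\delta^-(D)\ge3$.
\end{lemma}
\begin{proof}
Each dicycle lies in one strong component, so some component needs four colors, and it must be all of $D$. If a vertex $v$ had at most two out-neighbors (in-neighbors), we could extend an acyclic $3$-coloring of $D-v$ by giving $v$ a color that none of them has.
\end{proof}

\begin{theorem}[Menger~\cite{menger}]\label{thm:menger}
Let $s,t$ be distinct vertices of a digraph $D$ with $(s,t)\notin A(D)$. If $t$ is reachable from $s$ in $D-Z$ for every $Z\subseteq V(D)\setminus\{s,t\}$ with $|Z|\le1$, then there are two internally disjoint dipaths from $s$ to $t$.
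\end{theorem}

\section{Oriented cacti and bioriented forests}\label{sec:octi}

Theorem~\ref{thm:main} rests on the fact that an ear costs one color per new vertex.

\begin{theorem}[\cite{GSS}]\label{thm:ear}
If $F^*$ arises from a digraph $F$ by adding a $k$-ear, then $\mader(F^*)\le\mader(F)+k$.
\end{theorem}

All the work is in the following lemma.

\begin{lemma}\label{lem:rotate}
Let $E$ be a $k$-ear, and let $x$ be a vertex of a digraph $D$ with $\dic(D-x)\le k<\dic(D)$. Then $D$ contains a subdivision of $E$ whose root is $x$.
\end{lemma}
\begin{proof}
If $k=1$, then $D$ has a dicycle, which passes through $x$ and is the required subdivision. Let $k\ge2$, and label $E$ as in Definition~\ref{def:octi}. Reversing both $D$ and $E$ if necessary, we assume that the closing arc is $(v_0,v_k)$. Take any acyclic $k$-coloring of $D-x$, with classes $V_1,\dots,V_k$.

For $i<k$, a \emph{step} is a move from a vertex of $V_i$ to a vertex of $V_i\cup V_{i+1}$ along an arc of $D$, traversed forwards if $(v_i,v_{i+1})\in A(P)$ and backwards otherwise. Define
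\begin{itemize}
\item $R$, the set of vertices of $V_1$ that lie on a dicycle of $D[V_1\cup\{x\}]$;
\item $S$, the set of vertices to which one can get from $R$ by zero or more steps;
\item $T$, the set of vertices reachable from $x$ in $D-S$.
\end{itemize}
Thus $R\subseteq S$, $x\in T$ and $S\cap T=\emptyset$, and every arc leaving $T$ ends in $S$.

\medskip
\textbf{Case 1:} Some arc leaving $T$ ends at a vertex $z\in V_k$.
A shortest sequence of steps from $R$ to $z$ traces a path $Q$ in $D[S]$ that has only its first vertex in $R$. It runs through $V_1,\dots,V_k$ in this order. By the definition of a step, $Q$ is a subdivision of $P$, with its first vertex in $V_i$ playing the role of $v_i$. In particular, $z$ plays the role of $v_k$.

The first vertex of $Q$ lies on a dicycle of $D[R\cup\{x\}]$, which passes through $x$ because $V_1$ is acyclic. This dicycle supplies the digon. A dipath from $x$ through $T$ to $z$ supplies the closing arc. Apart from the prescribed ends, these three pieces lie in the disjoint sets $S\setminus R$, $R$ and $T$, so together they form a subdivision of $E$.

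\medskip
\textbf{Case 2:} No arc leaving $T$ ends in $V_k$.
Give $x$ color $1$, keep the colors on $T\setminus\{x\}$, and add $1$ modulo $k$ to every color outside $T$. As $\dic(D)>k$, some dicycle $Z$ is now monochromatic.

It meets $T$, since outside $T$ the colors were only permuted. It is not contained in $T$, since otherwise it would pass through $x$, have color $1$, and so meet $R$. Hence some arc of $Z$ leaves $T$. The head $u$ of this arc lies in $S\cap V_i$ for some $i<k$. So $Z$ has color $i+1\ne1$, which means that $x\notin V(Z)$ and
\[
V(Z)\setminus T\subseteq V_i,\qquad V(Z)\cap T\subseteq V_{i+1}.
\]
Walk along $Z$ from $u$, forwards if $(v_i,v_{i+1})\in A(P)$ and backwards otherwise, and stop at the first vertex in $T$. Every move is a step, so this vertex also lies in $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ear}]
Let $\dic(D)\ge\mader(F)+k$, and let $Y\subseteq V(D)$ be maximal with $\dic(D[Y])\le k$. Then $\dic(D-Y)\ge\mader(F)$, so $D-Y$ contains a subdivision of $F$. Let $x$ be its vertex corresponding to the root of the ear. By maximality $\dic(D[Y\cup\{x\}])>k$, and Lemma~\ref{lem:rotate} provides the subdivided ear inside $D[Y\cup\{x\}]$.
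\end{proof}

Following~\cite{GSS}, call a digraph \emph{Mader-perfect} if each of its non-empty subdigraphs $H$ satisfies $\mader(H)=v(H)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The digraph $K_1$ is Mader-perfect, and the property passes to subdigraphs. So it suffices to show that adding an ear, with root $v_0$ and path $P=v_1,\dots,v_k$, to a Mader-perfect digraph $F$ gives a Mader-perfect digraph $F^*$.

Let $H\subseteq F^*$, and let $u_1,\dots,u_m$ be the vertices of $H$ on $P$, in order. We may assume $m\ge1$. Inserting an arc between $u_j$ and $u_{j+1}$ wherever $H$ has none gives an oriented path $P'=u_1,\dots,u_m$.

If $H_0:=H-V(P)$ is non-empty, add to it an $m$-ear with path $P'$. Root this ear at $v_0$ if $v_0\in V(H)$ and anywhere otherwise, and let its closing arc point the same way as in $F^*$. The result contains $H$, because $v_1$ can occur in $H$ only as $u_1$, and $v_k$ only as $u_m$. By Theorem~\ref{thm:ear}, $\mader(H)\le\mader(H_0)+m=v(H)$.

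If $H_0$ is empty, then $H$ is $K_1$ or lies in an $(m-1)$-ear with root $u_1$, and Theorem~\ref{thm:ear} applied to $K_1$ gives the same bound. Equality follows from Observation~\ref{obs:lower}.
\end{proof}

\section{Tournaments of order $4$}\label{sec:tourn}

Up to isomorphism there are four such tournaments. One is the transitive tournament $\vec K_4$. The others consist of a directed triangle and a fourth vertex, which is a source (in $W_4^+$), a sink (in $W_4^-$), or neither (in $\vec K_4^s$).

One lemma handles the last three. Its consequences for tournaments are due to Liu and Yoo~\cite{LY}. The extremal choice in the proof is of the kind used to find non-separating cycles in graphs~\cite{TT}.

\begin{lemma}\label{lem:fan}
Let $D$ be strong with $\delta^+(D)\ge3$. Then there are a dicycle $C$, a vertex $v\notin V(C)$ with an in-neighbor on $C$, and three dipaths from $v$ to $C$ that pairwise share only $v$ and meet $C$ only in their last vertices.
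\end{lemma}
\begin{proof}
Consider pairs $(C,v)$ of a dicycle $C$ and a vertex $v\notin V(C)$ with an in-neighbor $u$ on $C$. Such pairs exist, because a shortest dicycle is induced and so has arcs leaving it. Choose one for which the set $W$ of vertices reachable from $v$ in $D-V(C)$ is smallest. Then $N^+(W)\subseteq V(C)$, and $N^+(W)\neq\emptyset$ since $D$ is strong.

Go around $C$ from $u$, and let $u'$ be the first vertex of $N^+(W)$ that is met; this may be $u$ itself after a full turn. Let $Q$ be a shortest dipath from $v$ to $u'$ in $D[W\cup\{u'\}]$. Replacing the traversed part of $C$ by the arc $(u,v)$ followed by $Q$ gives a dicycle $C'$ that contains $v$ and all of $N^+(W)$.

If $W\not\subseteq V(Q)$, then some $v'\in W\setminus V(Q)$ has an in-neighbor on $Q$. Everything reachable from $v'$ in $D-V(C')$ lies in $W\setminus\{v\}$, so $(C',v')$ contradicts our choice. Hence $W\subseteq V(Q)$, and every out-neighbor of $v$ is on $Q$ or on $C$. Since $Q$ is shortest, only one of them is on $Q$. So $v$ sends two arcs to $V(C)\setminus\{u'\}$, and these together with $Q$ are the three dipaths.
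\end{proof}

For $\vec K_4$ we strengthen the statement by marking a vertex. The contraction in Case~1 below is used in~\cite{GSS} for targets without a sink, and the marked vertex is what makes it available here. The set $W$ in Case~2 is a variant of the atoms of connectivity theory~\cite{hamidoune}.

\begin{proposition}\label{prop:trans}
If $\dic(D)\ge4$ and $r\in V(D)$, then $D$ contains a subdivision of $\vec K_4$ in which $r$ is neither the source nor the sink.
\end{proposition}
\begin{proof}
We use induction on $v(D)$. We may assume that $\dic(D-v)\le3$ for all $v$, since otherwise we apply induction to $D-v$, with any marked vertex if $v=r$. By Lemma~\ref{lem:critical}, $D$ is strong and $\delta^+(D),\delta^-(D)\ge3$. Note that the statement is unaffected by reversing $D$.

\medskip
\textbf{Case 1:} $D-v$ is not strong for some $v$.
Split $V(D)\setminus\{v\}$ into non-empty sets $X$ and $Y$ with no arc from $X$ to $Y$. Reversal exchanges their roles, so we may assume $r\notin Y$. Form $D'$ from $D[Y\cup\{v\}]$ by adding the arc $(y,v)$, if absent, for each $y\in Y$ with an out-neighbor in $X$.

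Suppose that $\dic(D')\le3$, and combine acyclic $3$-colorings of $D'$ and $D[X\cup\{v\}]$ that agree at $v$. A monochromatic dicycle of $D$ must meet both $X$ and $Y$, so it runs from $v$ through $Y$ and then through $X$ back to $v$. Skipping its part in $X$ gives a monochromatic dicycle of $D'$, which is impossible. Hence $\dic(D')\ge4$.

By induction, with $v$ marked, $D'$ contains a subdivision $H$ of $\vec K_4$ with source and sink in $Y$. At most two arcs of $H$ enter $v$. As $D$ is strong, $v$ is reachable in $D[X\cup\{v\}]$ from every vertex of $X$. So each added arc $(y,v)$ in $H$ can be replaced by a dipath from $y$ through $X$ to $v$. If there are two such dipaths and they meet in $X$, then $v$ has in-degree $2$ and out-degree $1$ in $H$. In that case we stop the second dipath at its first vertex on the other, and this vertex takes over the role of $v$. We obtain a subdivision in $D$ with source and sink in $Y$, as required.

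\medskip
\textbf{Case 2:} $D-v$ is strong for every $v$.
Let $W$ be a smallest non-empty vertex set with $|N^+(W)|\le2$ or $|N^-(W)|\le2$; the set $V(D)$ is a candidate. By reversal we may assume $|N^+(W)|\le2$. The degree bound gives $|W|\ge2$, and minimality gives
\begin{equation}\label{eq:min}
|N^+(X)|\ge3\quad\text{and}\quad|N^-(X)|\ge3\qquad\text{whenever }\emptyset\ne X\subsetneq W.
\end{equation}
In particular $D[W]$ is strong, since the set $X$ reachable from a vertex within $D[W]$ has $N^+(X)\subseteq N^+(W)$. Also $N^+(W\setminus\{w\})\subseteq N^+(W)\cup\{w\}$ for each $w\in W$, and equality must hold by~\eqref{eq:min}. Therefore $N^+(W)$ consists of two vertices $t,t'$, each with at least two in-neighbors in $W$. Name them so that $t\ne r$, and let $s,s'\in W$ be distinct in-neighbors of $t$ with $s\neq r$.

\medskip\noindent
\textbf{Claim.} For distinct $w,z\in W$, every vertex of $D-\{z,t\}$ is reachable from $w$ in $D-\{z,t\}$.

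\smallskip
Let $U$ be the set of reachable vertices. Then $N^+(U\cap W)\subseteq\{z,t,t'\}$, so~\eqref{eq:min} yields $t'\in U$. Thus no arc of $D-t$ leaves $U\cup W$, and as $D-t$ is strong, $U\cup W=V(D)\setminus\{t\}$. The unreachable vertices of $D-\{z,t\}$ therefore form a set $X\subsetneq W$ with $N^-(X)\subseteq\{z,t\}$. By~\eqref{eq:min} this set is empty, which proves the claim.

\medskip
For every $z\notin\{s,t\}$ there is a dipath from $s$ to $t$ that avoids both $z$ and the arc $(s,t)$. Indeed, if $z\notin W$, go from $s$ to $s'$ inside $W$ and then to $t$. If $z\in W$, use the claim to go from $s$ to an in-neighbor of $t$ other than $s$ and $z$, which exists because $\delta^-(D)\ge3$. By Theorem~\ref{thm:menger}, the digraph $D-(s,t)$ contains internally disjoint dipaths $P_1,P_2$ from $s$ to $t$, each with a non-empty interior.

One of them, say $P_1$, avoids $t'$, so its interior lies in $W$. By the claim with $z=s$, there is a dipath in $D-\{s,t\}$ from the interior of $P_1$ to the interior of $P_2$. A shortest one, together with $P_1$, $P_2$ and the arc $(s,t)$, is a subdivision of $\vec K_4$ with source $s\ne r$ and sink $t\ne r$.
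\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tourn}]
Let $\dic(D)\ge4$. Proposition~\ref{prop:trans} gives a subdivision of $\vec K_4$. Delete vertices until Lemma~\ref{lem:critical} applies, and then apply Lemma~\ref{lem:fan}. The dicycle $C$ and the three dipaths form a subdivision of $W_4^+$. If $u$ is an in-neighbor of $v$ on $C$, then $C$, the arc $(u,v)$ and two of the dipaths that do not end at $u$ form a subdivision of $\vec K_4^s$. Reversing $D$ gives $W_4^-$. The lower bound is Observation~\ref{obs:lower}.
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:final}

The proof of Lemma~\ref{lem:rotate} is constructive. Given an acyclic $k$-coloring of $D-x$, a few graph searches produce either the subdivided ear or an acyclic $k$-coloring of $D$.

The proof also shows slightly more than is stated. If the closing arc is $(v_0,v_k)$, then the arcs of $P$ of the form $(v_{i+1},v_i)$ need not be subdivided. For such $i$, the backward walk in Case~2 reaches $T$ in one move, so steps inside $V_i$ can be left out of the definition.

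We have not recovered the larger class of~\cite{LLLW}, in which $P$ may contain certain disjoint digons. It would be interesting to know whether a rotation can handle a path consisting entirely of digons. This would answer the following question, whose case $\ell=3$ is settled in~\cite{GSS} and whose case $\ell=4$ is left open in~\cite{LLLW}.

\begin{problem}
Let $F$ be obtained from a bioriented cycle of length $\ell\ge4$ by deleting one arc. Is $\mader(F)=\ell$?
\end{problem}

\end{document}
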